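\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\operatorname{avg}}

\title{The Number of Permutations which Destroy Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawhney and Stoner proved Hegarty's conjecture that, for $n\ne2,3,5,7$, some permutation of $\Z/n\Z$ destroys all three-term arithmetic progressions. Hegarty and Martinsson asked whether the Poisson heuristic for this conjecture, which predicts that an exponentially small proportion of permutations do so, can be made rigorous. We show that for odd $n$ the number of such permutations is $(1+o(1))e^{-n/2-1/4}\,n!$. More generally, we determine the generating function of the number of preserved progressions on $[0,1]$ up to a factor $1+o(1)$, in every abelian group of odd order with bounded $3$-, $5$- and $7$-torsion.
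\end{abstract}

\maketitle

\section{Background}

Hegarty \cite{H} began the study of permutations that break up every arithmetic progression in an abelian group.

\begin{defn}
Let $\pi$ be a permutation of a finite abelian group $G$. A progression $(a,a+r,a+2r)$ with $r\ne0$ is \emph{preserved} if its image is again an arithmetic progression. Let $X(\pi)$ be the number of preserved progressions, a progression and its reverse being counted once. We call $\pi$ \emph{AP-destroying} if $X(\pi)=0$.
\end{defn}

Hegarty conjectured exactly which cyclic groups have such a permutation. Hegarty and Martinsson \cite{HM} treated large $n$, Elkies and Swaminathan \cite{ES} treated primes, and Sawhney and Stoner \cite{SS} settled the conjecture.

\begin{thm}[Sawhney--Stoner]\label{thm:SS}
The group $\Z/n\Z$ has an AP-destroying permutation if and only if $n\notin\{2,3,5,7\}$.
\end{thm}

These proofs exhibit particular permutations, found by algebra or by computer. There is also a probabilistic reason to expect the result. If $|G|=n$ is odd and $\pi$ is uniformly random, then
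\begin{equation}\label{eq:mean}
\E X=\frac{n(n-1)}{2(n-2)}=\frac{n+1}{2}+O(1/n).
\end{equation}
If $X$ behaved like a Poisson variable, a proportion of about $e^{-n/2}$ of all permutations would be AP-destroying. Hegarty and Martinsson \cite[Section 4]{HM} proposed this Poisson heuristic and left the following open.

\begin{prob}[Hegarty--Martinsson]\label{q:HM}
Can the Poisson heuristic for the proportion of AP-destroying permutations of $\Z/n\Z$ be made rigorous?
\end{prob}

For four-term progressions the mean is bounded, and Jungi\'c and Sahasrabudhe \cite{JS} handled the analogous problem for prime $n$ by the method of moments. The three-term problem lies in the \emph{critical regime}, where the expected number of forbidden configurations is proportional to the number of points. For binomial random subsets in this regime, Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS1,JPPS2} recently expressed the logarithm of the avoidance probability, to first order, as a variational problem. Kwan and Pham did so independently (see the account in \cite{JPPS2}). Results of that precision would leave a factor $e^{o(n)}$ undetermined here, and they do not impose the condition of being a permutation.

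We answer Question \ref{q:HM} for odd $n$ with an asymptotic formula.

\begin{thm}\label{thm:count}
For odd $n$, the number of AP-destroying permutations of $\Z/n\Z$ is
\[\bigl(1+O(n^{-1/2+o(1)})\bigr)\,e^{-n/2-1/4}\,n!.\]
\end{thm}

So the Poisson prediction $e^{-\E X}$ is correct up to the factor $e^{1/4}$. Theorem \ref{thm:count} is the case $z=0$ of our main result.

\begin{thm}\label{thm:main}
Fix $\Lambda$. Let $G$ be an abelian group of odd order $n$ in which $105g=0$ has at most $\Lambda$ solutions, and let $\pi$ be a uniformly random permutation of $G$. Then as $n\to\infty$, uniformly for $0\le z\le1$,
\[\E z^{X(\pi)}=\exp\Bigl(-\frac{n+1}{2}(1-z)+\frac{(1-z)^2}{4}+O(n^{-1/2+o(1)})\Bigr).\]
\end{thm}

The closest formula of this precision that we know is the count of orthomorphisms by Eberhard, Manners and Mrazovi\'c \cite{EMM}, which uses the circle method. Our proof uses other tools. Section \ref{sec:ent} is an entropy argument in the style of Radhakrishnan \cite{R}. It is close in spirit to the upper bound in \cite{JPPS2}, and the functional it produces is a form of the Bethe free energy used there. Sections \ref{sec:sw} and \ref{sec:first} combine switchings \cite{MW} with the Stein--Chen method \cite{Chen} and Chatterjee's approach to concentration \cite{Cha}. The constant comes from a third-order cancellation, proved in Section \ref{sec:third}. We do not use Theorem \ref{thm:SS} or any computer calculation.

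\section{Preliminary Reductions}

Throughout, $G$ is as in Theorem \ref{thm:main}, $n$ is large, $0^0=1$, and
\[\zeta=1-z,\qquad m=e^{-3\zeta/2}.\]
All estimates are uniform in $z$ and $G$, and implied constants may depend on $\Lambda$. We write $O^*(y)$ for a quantity that is $O_\nu(n^\nu y)$ for every $\nu>0$. A quantity is \emph{negligible} if it is $O_A(n^{-A})$ for every $A$.

Identify a permutation with its graph in $\Gamma=G\times G$. The \emph{cell} $(x,y)\in\Gamma$ lies in row $x$ and column $y$. A \emph{matching} is a set of cells in distinct rows and columns. From now on a \emph{progression} is a matching $\{a,b,c\}$ with a designated middle term $b$ such that $a+c=2b$, and $X(S)$ is the number of progressions in a matching $S$.

Put $K=\{-1,2,\frac12\}$. Two cells $a,b$ in different rows and columns lie in three progressions. The remaining cells $a+\kappa(b-a)$, $\kappa\in K$, are their \emph{completions}. Let $\LL(c)$ be the list of pairs that form a progression with $c$. These are the pairs $\{a,c+\kappa(a-c)\}$ with $a$ outside the row and column of $c$. Each arises from two choices of $(\kappa,a)$, and a cell lies in at most three of them. Given a matching $S$, define for every $c\in\Gamma$
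\[h(c)=\#\{e\in\LL(c):e\subseteq S\},\qquad f(c)=z^{h(c)}.\]
Let $R(x)$ and $R'(y)$ be the averages of $f$ over row $x$ and column $y$.

Norms and averages $\langle\cdot\rangle$ are taken with respect to uniform probability measures. Define
\[(\phi\star\psi)(c)=\av_{\kappa\in K,\,a\in\Gamma}\ \phi(a)\,\psi(c+\kappa(a-c)).\]
This operation is symmetric. The box norm is given by $\|\phi\|_\square^4=\av\,\phi(x,y)\phi(x,y')\phi(x',y)\phi(x',y')$. We use the following elementary facts.

\begin{itemize}
\item[(P1)] Adding a cell to a matching changes $h$ by a total of at most $3$ in each row and in each column. Also $\sum_ch(c)=3\binom{|S|}2$.
\item[(P2)] If $\lambda=\pm2^ij$ with $i\in\Z$ and $j\mid105$, an equation $\lambda g=g_0$ has $O(1)$ solutions in $G$ or in $\Gamma$. This covers the differences $\pm3,\pm\frac32$ of distinct elements of $K$.
\item[(P3)] For independent uniform $a,c$, the cells $a$, $c$, $c+\kappa(a-c)$ are pairwise independent. We have $\|\phi\star\psi\|_1\le\|\phi\|_1\|\psi\|_1$, $\|\phi\star\psi\|_\infty\le\|\phi\|_2\|\psi\|_2$ and $\|\phi\star\psi\|_2\le\|\phi\|_2\|\widehat\psi\|_\infty$.
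\item[(P4)] The box norm is the fourth Schatten norm of the matrix $\phi/n$. So it is at most $\|\phi\|_2$, and it bounds the operator norm of $\phi/n$ and all Fourier coefficients of $\phi$.
\end{itemize}

A \emph{board} $B$ is obtained from $\Gamma$ by deleting equally many rows and columns, at most $\log^2n$ of each. It is \emph{large} if only $O(1)$ are deleted. Let $n_B$ be its number of rows, and let $B-P$ be the board left after deleting the rows and columns of a matching $P$. A \emph{configuration} is a matching of $n_B$ cells of $B$. Let $Z_B$ be the average of $z^{X(S)}$ over all configurations. Let $\PP_B,\E_B$ refer to the measure proportional to $z^{X(S)}$.

Our goal is to estimate $Z=Z_\Gamma$. For a matching $P$ put
\[Z[P]=\E\bigl[z^{X(S)-X(P)}\bigm| P\subseteq S\bigr],\]
where $S$ is a uniformly random permutation. Summing over all $n^2(n-1)^2/2$ progressions $T$ gives
\begin{equation}\label{eq:deriv}
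\frac{dZ}{dz}=\frac1{n(n-1)(n-2)}\sum_Tz^{X(T)-1}Z[T].
\end{equation}
By (P2), $X(T)=1$ for all but a proportion $O(n^{-2})$ of them. We will prove the following.

\begin{proposition}\label{prop:key}
We have $Z>0$ and $Z[T]=O(Z)$ for every progression $T$. Moreover,
\[\av_TZ[T]=\bigl(1-\zeta/n+O^*(n^{-3/2})\bigr)Z.\]
\end{proposition}

Together with \eqref{eq:mean} and \eqref{eq:deriv}, this gives $\frac d{dz}\log Z=\frac{n+1-\zeta}2+O^*(n^{-1/2})$. Since $Z=1$ at $z=1$, Theorem \ref{thm:main} follows by integration.

\section{Irregular Configurations are Rare}\label{sec:ent}

Put $c_0=e^{-43}$. A configuration is \emph{$\delta$-regular} if $\|f-m\|_\square\le\delta$ and $R(x),R'(y)\ge c_0$ for all $x,y\in G$.

\begin{proposition}\label{prop:ent}
For every $\delta>0$ there is $\varepsilon>0$ such that, for large $n$ and every board $B$, the configurations that are not $\delta$-regular contribute at most $\exp(-\zeta n/2-3\varepsilon n)$ to $Z_B$.
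\end{proposition}

\begin{proof}
Suppose not. Then along a sequence with $n\to\infty$, some event $\mathcal E$ has contribution $Z_{\mathcal E}\ge\exp(-\zeta n/2-o(n))$. By pigeonholing and symmetry, we may take $\mathcal E$ to be either $\|f-m\|_\square>\delta$, or $R(x_0)<c_0$ for one row $x_0$.

Draw $S$ from $\PP_B$ conditioned on $\mathcal E$. List its cells in uniformly random order as $p_1,\dots,p_N$, where $N=n_B$. Let $\F_i$ be generated by $p_1,\dots,p_i$, and let $h_i,f_i$ be the functions belonging to $S_i=\{p_1,\dots,p_i\}$. Write $t=i/n$. Let $V_i$ be the set of $(N-i)^2$ cells of $B$ in rows and columns unused by $S_i$.

Let $\rho_i$ and $\tilde\rho_i$ be the densities of $p_{i+1}$ given $\F_i$, relative to the uniform measures on $\Gamma$ and on $V_i$ respectively. An ordered sequence has probability $z^{X(S)}/(N!^2Z_{\mathcal E})$, and $z^{X(S)}=\prod_if_i(p_{i+1})$. Hence
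\begin{equation}\label{eq:chain}
D_i:=\E\log\frac{\tilde\rho_i(p_{i+1})}{f_i(p_{i+1})}\ge0,\qquad \sum_iD_i=-\log Z_{\mathcal E}\le\frac{\zeta n}2+o(n).
\end{equation}

\emph{Step 1: a dense model.} Since $f_i\le1$, we have $\E\langle\rho_i\log\rho_i\rangle\le D_i+2\log\frac n{N-i}$. The average of this over $i$ is $O(1)$, so for $M\ge2$
\begin{equation}\label{eq:ui}
\av_i\E\|(\rho_i-M)_+\|_1=O(1/\log M).
\end{equation}
Put $i_0=\lceil n^{2/3}\rceil$, $g=\rho_{i_0}$ and $q=g\star g$. By exchangeability, $g=\E[\rho_i\mid\F_{i_0}]$ for $i\ge i_0$. By convexity, $\E\|(g-M)_+\|_1=O(1/\log M)$ as well.

Let $\sigma_i$ be the density of the uniform measure on $S_i$. For $i_0\le i\le N-i_0$, both $S_i$ and $S\setminus S_i$ are random subsets of $S$ of size at least $i_0$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ the uniform measures on them have all Fourier coefficients within $o(1)$ of those for $S$. Now $\rho_i$ is the conditional expectation of the density of $S\setminus S_i$. It follows that $\E\|\widehat\rho_i-\widehat\sigma_i\|_\infty$ and $\E\|\widehat g-\widehat\sigma_i\|_\infty$ are $o(1)$.

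Write $\rho_i\star\sigma_i-q=\rho_i\star(\sigma_i-g)+g\star(\rho_i-g)$. Truncate the first factor of each term at $M$, apply (P3) and \eqref{eq:ui}, and let $M\to\infty$. This gives
\begin{equation}\label{eq:conv}
\av_i\E\|\rho_i\star\sigma_i-q\|_1=o(1).
\end{equation}

\emph{Step 2: the evolution of $f_i$.} Let $c_1,\dots,c_j$ be some of the corners of an independent, uniformly random rectangle $\{x,x'\}\times\{y,y'\}$. Put $u_i=\E[\prod_lf_i(c_l)\mid\F_{i_0},c_1,\dots,c_j]$. We claim that, uniformly for $i\ge i_0$,
\begin{equation}\label{eq:ode}
\E\Bigl|u_i-\exp\Bigl(-\tfrac32\zeta t^2\sum_lq(c_l)\Bigr)\Bigr|=o(1).
\end{equation}
Adding $p=p_{i+1}$ increases $\sum_lh_i(c_l)$ by $\Delta_i=\sum_{l,\kappa}\one[c_l+\kappa(p-c_l)\in S_i]$. Given $\F_i$ and the rectangle, this has mean $\frac{3i}{n^2}\sum_l(\rho_i\star\sigma_i)(c_l)$.

For fixed $S_i$ and $p$, consider the mean of $\Delta_i(\Delta_i-1)$ over the rectangle. It is always $O(1/n)$, and its average over $p\in\Gamma$ is $O(n^{-2})$. Indeed, indicators with different $l$ hold together with probability at most $n^{-2}$, and those with the same $l$ and different $\kappa$ are covered by (P2). So \eqref{eq:ui} gives $\sum_i\E\Delta_i(\Delta_i-1)=o(1)$.

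Since $z^\Delta=1-\zeta\Delta+O(\Delta(\Delta-1))$, equation \eqref{eq:conv} now yields
\[u_{i+1}=\Bigl(1-\frac{3\zeta i}{n^2}\sum_lq(c_l)\Bigr)u_i+e_i,\qquad\sum_i\E|e_i|=o(1).\]
Also $\E(1-u_{i_0})=o(1)$. Solve the recursion on the event that every $q(c_l)\le M$. This event fails with probability at most $4/M$, so letting $M\to\infty$ proves \eqref{eq:ode}.

For $j=1$, regard $u_i$ as a function on $\Gamma$. Fix $\lambda>0$ and suppose $t\le1-\lambda$. For every bounded $\F_{i_0}$-measurable function $\psi$ on $\Gamma$,
\begin{equation}\label{eq:free}
\E[\av_{V_i}\psi f_i\mid\F_{i_0}]=\langle\psi u_i\rangle+o(1).
\end{equation}
To see this, fix $S$ and $\F_{i_0}$. For all but $o(n^2)$ cells $c$, the event $c\in V_i$ says that two specified cells of $S\setminus S_{i_0}$ are not in $S_i$. It has probability $(1-t)^2+o(1)$. Conditioning on it amounts to replacing these two cells, when present, by random unused cells. This changes $h_i(c)$ with probability $O_\lambda(h(c)/n)$, and $\langle h\rangle\le3/2$.

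\emph{Step 3: the model is constant.} Let $\eta=\|(1-g)_+\|_1$. Let $A=\{g>1\}$ have measure $\alpha$, so that $\langle g\one_A\rangle=\alpha+\eta$. Let $\chi$ be $e^{4\eta\one_A}$ divided by its mean.

The function $s\mapsto\log(1-\alpha+\alpha e^s)$ has second derivative at most $1/4$, with equality for at most one $s$. By compactness in $\alpha$,
\[\langle g\log\chi\rangle=4\eta(\alpha+\eta)-\log(1-\alpha+\alpha e^{4\eta})\ge2\eta^2+\varpi(\eta),\]
where $\varpi\ge0$ is a fixed continuous function that is positive on $(0,1]$.

Take $\psi=\chi\exp(\frac32\zeta t^2\min(q,M))$. Nonnegativity of relative entropy gives
\[D_i\ge\E\log\psi(p_{i+1})-\E\log\av_{V_i}\psi f_i.\]
For $i_0\le i\le(1-\lambda)n$, equations \eqref{eq:ode} and \eqref{eq:free} give $\E\av_{V_i}\psi f_i\le1+o(1)$. By Jensen's inequality,
\[D_i\ge\E\bigl[2\eta^2+\varpi(\eta)+\tfrac32\zeta t^2\langle g\min(q,M)\rangle\bigr]-o(1).\]

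Put $g'=\min(g,M)$ and $\tau=1-\langle g'\rangle$. Then $\min(q,M)\ge g'\star g'$. Write $g'=1+g_+-g_-$, where $g_\pm\ge0$, $\langle g_\pm\rangle\le\eta$ and $g_-\le1$. Expand $\langle g'(g'\star g')\rangle$ using pairwise independence. The terms of degree at most two in $g_\pm$ sum to $1-3\tau+3\tau^2$. There are four negative cubic terms, and each is at most $\eta^2$ in size, as one sees by bounding one factor $g_-$ by $1$. Thus
\[\langle g\min(q,M)\rangle\ge1-3\tau-4\eta^2.\]

Sum over $i$ and compare with \eqref{eq:chain}. Since $\int_0^1\frac32t^2\,dt=\frac12$, we get
\[\E\bigl[\varpi(\eta)+2(1-\zeta)\eta^2\bigr]\le O(\lambda+1/\log M)+o(1).\]
As $\lambda$ and $M$ are arbitrary, $\E\|g-1\|_1=o(1)$, and so $\E\|q-1\|_1=o(1)$. Now \eqref{eq:ode} with $i=N$ gives $\E\prod_lf(c_l)=m^j+o(1)$ for each set of corners. Hence $\E\|f-m\|_\square^4=o(1)$, which rules out the first choice of $\mathcal E$.

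\emph{Step 4: a single row.} Put $m_t=e^{-3\zeta t^2/2}$. For $i_0\le i\le(1-\lambda)n$ we now know that $\E\av_{V_i}f_i=m_t+o(1)$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ then gives
\[\E\av_{V_i}\bigl(\sqrt{\tilde\rho_i}-\sqrt{f_i/m_t}\bigr)^2\le D_i+\log m_t+o(1).\]
By \eqref{eq:chain}, the right sides sum to at most $2\lambda n+o(n)$. We may apply this with $\lambda$ arbitrarily small, and $f_i/m_t<5$. Hence for each fixed $\lambda$,
\begin{equation}\label{eq:excess}
\sum_{i\le(1-\lambda)n}\E\av_{V_i}(\tilde\rho_i-10)_+=o(n).
\end{equation}

Let $c$ be uniform in row $x_0$. Let $L_i\le3n$ count the pairs $(\kappa,r)\in K\times S_i$ with $c+\kappa(r-c)\in V_i$. Given $S$ and $c$, it is a sum of indicators, one for each $(\kappa,r)\in K\times S$. Each indicator depends on whether three specified cells of $S$ lie in $S_i$, and each cell of $S$ is involved $O(1)$ times. So $L_i$ has variance $O(n)$, and its mean is at most $3n(1-t)^2+2h(c)+o(n)$. Since $\E h(c)=O(1)$, we have $L_i\le4n(1-t)^2$ with probability $1-o(1)$.

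The conditional mean of $h_{i+1}(c)-h_i(c)$ is at most $10L_i/(N-i)^2$ plus the contribution of $(\tilde\rho_i-10)_+$. By (P1), the latter averages over $c$ to at most $\frac3n\av_{V_i}(\tilde\rho_i-10)_+$. Therefore
\[\E f_{i+1}(c)\ge(1-41/n)\,\E f_i(c)-e_i',\]
where by \eqref{eq:excess} the errors $e_i'$ for $i\le(1-\lambda)n$ sum to $o(1)$. The remaining steps lower the row average by at most $3\lambda+o(1)$, again by (P1). So $\E R(x_0)\ge e^{-42}-3\lambda-o(1)$, which exceeds $c_0$ for small $\lambda$. This rules out the second choice of $\mathcal E$.
\end{proof}

\section{Switchings}\label{sec:sw}

Put $c_*=c_0^2/10$. Fix an absolute constant $\delta\le c_*$, small enough for the proof of Proposition \ref{prop:W}, and let $\varepsilon$ be given by Proposition \ref{prop:ent}. A board is \emph{heavy} if $Z_B\ge\exp(-\zeta n/2-2\varepsilon n)$. A configuration is \emph{typical} if it is $\delta$-regular and $h\le\log n$ everywhere.

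For a configuration $S$ and any cell $(x,y)$, put
\[N_1(x,y)=\frac1n\sum_{(s,w)\in S}f(x,w)f(s,y),\qquad N_2(x,y)=\frac1{n^2}\sum_{(s,w),(s',w')\in S}f(x,w)f(s,w')f(s',y).\]
Replacing the middle factor of $N_2$ by $m$ and using (P4) shows that, for $\delta$-regular $S$,
\begin{equation}\label{eq:N2}
N_2(x,y)\ge mR(x)R'(y)-\delta-o(1)\ge1.2\,c_*.
\end{equation}

Write $I(A\mid T)=z^{X(T\cup A)-X(T)}$. Fix a cell $a=(x,y)$ of $B$ and consider the following two operations.

\begin{itemize}
\item Take a configuration $S'$ of $B-a$ and rows $s,s'\in G$. If they contain distinct cells $(s,w),(s',w')$ of $S'$, replace these by $(x,w),(s,w'),(s',y)$ to get a configuration $S$ of $B$. Put $\beta(s,s')=I(S\setminus S'\mid S\cap S')$. Otherwise put $\beta(s,s')=0$.
\item Take a configuration $S$ of $B$ and a row $s_0\in G$. If $S$ has three distinct cells $(x,v),(u,y),(s_0,v_0)$, replace them by $(s_0,v),(u,v_0)$ to get a configuration $S'$ of $B-a$. Put $\alpha=I(S'\setminus S\mid S\cap S')$. Otherwise put $\alpha=0$.
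\end{itemize}

The operations are mutually inverse, and $z^{X(S')}\beta=z^{X(S)}\alpha$. So with $N(S')=\av_{s,s'}\beta(s,s')$, every function $\Phi$ satisfies
\begin{equation}\label{eq:switch}
n\sum_{S'}z^{X(S')}N(S')\Phi(S')=\sum_Sz^{X(S)}\av_{s_0}\bigl[\alpha\,\Phi(S')\bigr].
\end{equation}

We have $N(S')=N_2(a)+O(1/n)$, with $N_2$ computed in $S'$. Indeed, $\beta=f(x,w)f(s,w')f(s',y)$ unless some progression contains an added cell and a second added or removed cell. For any two such cells, one of $s,s'$ determines exactly one of the four coordinates, so each completion lies in $S'$ with probability $O(1/n)$. The three added cells form a progression with probability $O(1/n)$. In particular $N(S')\ge c_*$ when $S'$ is $\delta$-regular.

We want to divide by $N$ while looking at only a few cells. Put $\ell=\lceil\log^2n\rceil$. A \emph{move for $a$} draws independent uniform \emph{auxiliary rows} $s_0$ and $s_i,s_i'$ for $1\le i<\ell$. It passes from $S$ to $S'$ and has weight $\alpha Y$, where
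\[Y=\sum_{j=0}^{\ell-1}\prod_{i=1}^j\bigl(1-\beta(s_i,s_i')\bigr)\le\ell,\qquad N(S')\cdot\E Y=1-(1-N(S'))^\ell.\]
To \emph{insert} an ordered matching $P$ into $S$, make independent moves for its cells in turn, reaching a configuration $S''$ of $B-P$, and put $S^P=S''\cup P$. The weight $\psi_P$ is $I(P\mid S'')$ times the weights of the moves. If $P$ is not a list of distinct cells forming a matching in $B$, put $\psi_P=0$.

\begin{lemma}\label{lem:insert}
Let $B$ be a large heavy board.
\begin{enumerate}
\item If $P$ is a matching in $B$ with $|P|\le\log n$, then $Z_{B-P}\le C^{|P|}Z_B$ and $\PP_B(P\subseteq S)\le(C/n)^{|P|}$, where $C$ is an absolute constant.
\item The configuration $S$ is typical except with negligible probability.
\item If $|P|=O(1)$ and $\Phi=O(1)$, then up to a negligible error
\[n^{|P|}\,\E_B[\one_{P\subseteq S}\Phi(S)]=\E_B\E[\psi_P\Phi(S^P)].\]
\end{enumerate}
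\end{lemma}

\begin{proof}
On any board $B'$, taking $\Phi=1$ in \eqref{eq:switch} and using Proposition \ref{prop:ent} gives
\[Z_{B'-a}\le Z_{B'}/c_*+\exp(-\zeta n/2-3\varepsilon n).\]
Iterating this proves (1).

Irregularity has probability at most $e^{-\varepsilon n}$. If $h(c)>\log n$, then $S$ contains $j=\lfloor\frac15\log n\rfloor$ disjoint members of $\LL(c)$. By (1) this has probability $O(1)^j/j!$, which proves (2).

For (3), write the left side as a sum over configurations of $B-P$. Apply \eqref{eq:switch} once for each cell of $P$, each time multiplying the test function by $\E Y$. The errors come from the terms $(1-N)^\ell$. They are negligible by (1) and Proposition \ref{prop:ent}.
\end{proof}

A \emph{probe at $c$} chooses $\kappa\in K$ and $a\in\Gamma$ uniformly, puts $b=c+\kappa(a-c)$, and inserts $(a,b)$. Denote its weight by $\theta=O^*(1)$. By Lemma \ref{lem:insert}(3), up to a negligible error
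\begin{equation}\label{eq:probe}
\E_B[h(c)\Phi(S)]=\tfrac32\,\E_B\E[\theta\,\Phi(S^{ab})].
\end{equation}

The \emph{marked} cells of a probe are the cells of $S$ in the rows and columns of $a$ and $b$ and in the auxiliary rows. Its \emph{new} cells are $a$, $b$ and, for each of the two moves,
\[(s_0,v),\quad(u,v_0),\quad(x,w_i),\quad(s_i,w_i'),\quad(s_i',y),\]
where $(s_i,w_i),(s_i',w_i')\in S$. Let $\D$ be the set of marked and new cells. For a set $Q$ of cells containing $c$, call the probe \emph{$Q$-clean} if the following hold.

\begin{itemize}
\item[(i)] The cells $a,b$ and all auxiliary rows are on the board. The marked cells are distinct, and none shares a row or column with a cell of $Q$.
\item[(ii)] Apart from the progression formed by $c,a,b$, no progression in $S\cup Q\cup\D$ meets both $\D$ and $Q$, or contains a new cell and a second cell of $\D$.
\end{itemize}

A $Q$-clean probe raises $h(c)$ by one and leaves $h$ unchanged on the rest of $Q$.

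Finally, for $a=(x,y)\in B$, let $\bar a=(u,v)$, where $(x,v),(u,y)\in S$. The map $a\mapsto\bar a$ is a bijection of $B$. Define
\[\gamma(a)=\frac{N_1(\bar a)}{\max(N_2(a),c_*)},\qquad\varphi=f\gamma,\qquad W=\varphi\star\varphi-1,\qquad F=m^{1+W},\]
with $\gamma=0$ off $B$. These functions are bounded by absolute constants.

\begin{lemma}\label{lem:clean}
Let $S$ be a typical configuration of a large board. Let $c\in Q\setminus S$, where $|Q|=O^*(1)$. Then a probe at $c$ is $Q$-clean with probability $1-O^*(1/n)$, and $\E\theta=1+W(c)+O^*(1/n)$.
\end{lemma}

\begin{proof}
Condition (i) fails with probability $O^*(1/n)$. Given $\kappa$, the randomness comes from independent \emph{sources}: the row $x_a$ of $a$, the column $y_a$ of $a$, and the auxiliary rows. Each coordinate of a cell of $\D$ is an injective function of one source. A new cell takes its row and its column from different sources, and the ordered pairs that occur are
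\[(x_a,y_a),\quad(s_0,x_a),\quad(y_a,s_0),\quad(x_a,s_i),\quad(s_i,s_i'),\quad(s_i',y_a).\]
No pair occurs together with its reverse, and only $a$ and $b$ have the same pair. In particular, a new cell takes any given value with probability at most $n^{-2}$.

We now go through the progressions forbidden in (ii).

\emph{Case 1: a cell of $\D$, a cell of $Q$ and a cell of $S\cup Q$.} Only $O^*(n)$ cells are completions of a cell of $Q$ and a cell of $S\cup Q$. Only $O^*(1)$ of them lie in $S$, because $h\le\log n$. So some cell of $\D$ is among them with probability $O^*(1/n)$.

\emph{Case 2: a new cell, a second cell of $\D$ and a cell of $S\cup Q$.} Unless the first two cells are $a$ and $b$, some source determines exactly one of their four coordinates. Given the other sources, each completion then lies in $S\cup Q$ with probability $O^*(1/n)$. For $a$ and $b$, the other two completions have the form $c+\lambda(a-c)$ with $\lambda\in\{\pm3,\frac32,\frac34\}$, and (P2) gives the same bound.

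\emph{Case 3: three cells of $\D$.} A source determines at most two rows, so some source determines exactly one of the three rows. These rows are in progression with probability $O(1/n)$.

This proves the first claim. For a clean probe, each factor $I$ appearing in $\theta$ is the product of the values of $f$, computed in $S$, on the cells concerned. Make this replacement for all probes and average over the auxiliary rows. The cell $a$ then contributes
\[f(a)N_1(\bar a)\frac{1-(1-N_2(a))^\ell}{N_2(a)},\]
which by \eqref{eq:N2} is $\varphi(a)$ up to a negligible error. The same holds independently for $b$. Averaging over $\kappa$ and $a$ gives $(\varphi\star\varphi)(c)$.
\end{proof}

\section{First-Order Estimates}\label{sec:first}

By (P1), changing $O(1)$ cells of $S$ has the following effects. It changes $f$ at $O(1)$ cells of each row and column. It changes $N_1$, $N_2$, $W$ and $F$ by $O(1/n)$ everywhere. It changes $\gamma$ by $O(1/n)$ outside the rows and columns of the changed cells.

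\begin{lemma}\label{lem:stein}
Let $B$ be a large heavy board, and let $j,k$ be fixed.
\begin{enumerate}
\item Let $c_1,\dots,c_j$ be random cells, independent of $S$ and distinct with probability $1-O(1/n)$. Suppose that each is uniform on $\Gamma$, on a row or on a column. Let $\Psi$ be $1$ or, if all the cells are uniform on $\Gamma$, the product $\prod_l\gamma(c_l)$. Then
\[A(S)=\E_{c_1,\dots,c_j}\Bigl[\Psi\Bigl(\prod_lf(c_l)-\prod_lF(c_l)\Bigr)\Bigr]\]
satisfies $\E_BA^{2k}=O^*(n^{-k})$.
\item The same bound holds for $A=\langle h\rangle-\frac32\langle\varphi\rangle^2$.
\item If $c_1,\dots,c_j$ are fixed distinct cells off $B$, then $\E_B\prod_lf(c_l)=\E_B\prod_lF(c_l)+O^*(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_t=\prod_l(1-t\zeta)^{h(c_l)}F(c_l)^{1-t}$. Let $U_t^{(l)}$ be the same product with the exponent $h(c_l)$ lowered by one, taken to be $0$ if $h(c_l)=0$. Then
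\[\prod_lf(c_l)-\prod_lF(c_l)=-\zeta\int_0^1\sum_l\Bigl(h(c_l)U_t^{(l)}-\tfrac32(1+W(c_l))U_t\Bigr)dt.\]

For (1), multiply by $\Psi A^{2k-1}$ and take expectations. Apply \eqref{eq:probe} at $c_l$ with $\Phi=U_t^{(l)}\Psi A^{2k-1}$. A probe changes $O(1)$ cells of $S$, so it changes $A$ by $O(1/n)$. If it is $\{c_1,\dots,c_j\}$-clean and the cells $c_l$ are distinct, then
\[\Phi(S^{ab})=(U_t\Psi A^{2k-1})(S)+O\bigl(n^{-1}(|A|+n^{-1})^{2k-2}\bigr).\]
In all cases $\Phi(S^{ab})=O((|A|+n^{-1})^{2k-2})$, since $A$ is bounded.

For each $S$, the event $c_l\in S$ has probability $O(1/n)$. So by Lemma \ref{lem:clean} the main terms cancel, leaving
\[\E_BA^{2k}=O^*(1/n)\,\E_B(|A|+n^{-1})^{2k-2}\]
up to a negligible error. Induction on $k$ proves (1).

For (2), note that $A=\langle h-\frac32(1+W)\rangle$, and argue in the same way with $\Phi=A^{2k-1}$. For (3), take $\Phi=U_t^{(l)}$.
\end{proof}

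\begin{proposition}\label{prop:W}
Let $B$ be a large heavy board and fix $\nu>0$. Except with negligible probability, $\|W\|_\infty=O(n^{-1/2+\nu})$. Consequently, for any fixed number of distinct cells $c_1,\dots,c_j$ off $B$,
\begin{equation}\label{eq:poisson}
\E_B\prod_lf(c_l)=m^j+O^*(n^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
Here $C$ denotes absolute constants that do not depend on $\delta$. Let $\Pi$ be the transposed incidence matrix of $S$, and put $\bar f=f-m$. As matrices, $N_1=f\Pi f/n$ and $N_2=f\Pi N_1/n$. Hence
\[N_1(x,y)-m^2=m(R(x)-m)+m(R'(y)-m)+(\bar f\Pi\bar f/n)(x,y)+O(1/n),\]
\[N_2(x,y)-m^3=m^2(R(x)-m)+(f\Pi(N_1-m^2)/n)(x,y)+O(1/n).\]
H\"older's inequality for Schatten norms gives $\|\bar f\Pi\bar f/n\|_2\le\|\bar f\|_\square^2$. Therefore
\begin{equation}\label{eq:gamma}
\|\gamma-1/m\|_2\le C\bigl(\|R-m\|_2+\|R'-m\|_2+\|\bar f\|_\square^2\bigr)+O(n^{-1/2}).
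\end{equation}
If $S$ is $\delta$-regular, then by (P4) this is at most $C\delta+o(1)$, and by (P3) $\|f\star f-m^2\|_2\le2\delta$. So $\|W\|_2\le C\delta+o(1)$.

Put $\Delta=n^{-1/2+\nu}$. By Markov's inequality, any polynomial number of the quantities $A$ in Lemma \ref{lem:stein} are all $O(\Delta)$ outside a negligible event. Apply this to a uniform cell of each row and column, and to each set of corners of a random rectangle. Since $|F-m|\le C|W|$, we get
\[\|R-m\|_2+\|R'-m\|_2\le C\|W\|_2+O(\Delta),\qquad\|\bar f\|_\square^4\le C\|W\|_2^4+O(\Delta).\]
Put $\varphi^*=F\gamma$. By \eqref{eq:gamma}, $\|\varphi^*-1\|_2^2\le C\|W\|_2^2+O(\Delta)$.

Next apply the lemma with $\Psi=\prod_l\gamma(c_l)$, first to one uniform cell and then to the pair $(a,c+\kappa(a-c))$ for each $c$ and $\kappa$. Use also part (2) and $\langle h\rangle=\frac32+O(1/n)$. We obtain
\[\langle\varphi^*\rangle=\langle\varphi\rangle+O(\Delta)=1+O(\Delta),\qquad\|\varphi\star\varphi-\varphi^*\star\varphi^*\|_\infty=O(\Delta).\]
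Thus $W=(\varphi^*-1)\star(\varphi^*-1)+O(\Delta)$ everywhere, and (P3) gives
\[\|W\|_\infty\le C\|W\|_2^2+O(\Delta)\le(C\delta+o(1))\|W\|_\infty+O(\Delta).\]
We choose $\delta$ so that $C\delta<1/2$, and the first claim follows. Lemma \ref{lem:stein}(3) then gives \eqref{eq:poisson}.
\end{proof}

So far we have assumed that boards are heavy. We now remove this assumption by a continuity argument in $z$.

\begin{proposition}\label{prop:pin}
For every $z\in[0,1]$, every large board is heavy. Moreover, for every matching $P$ of bounded size,
\begin{equation}\label{eq:pin}
Z[P]=(1+O^*(n^{-1/2}))Z.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that
\begin{equation}\label{eq:hyp}
Z\ge\exp(-\zeta n/2-\varepsilon n).
\end{equation}
By Lemma \ref{lem:insert}(1), every large board has $Z_B=O(Z)$. If $B$ is not heavy, then $Z_B\le e^{-\varepsilon n}Z$. Expand $Z_B$ along a row $x$, and use \eqref{eq:poisson} on those smaller boards that are heavy. This gives
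\[Z_B=\av_yZ_{B-(x,y)}\,\E_{B-(x,y)}f(x,y)=m\av_yZ_{B-(x,y)}+O^*(n^{-1/2})Z.\]
The same holds for expansion along a column.

If two boards differ in a single row or column, expanding each along its own extra line produces the same family of smaller boards. So any two large boards of the same size have values $Z_B$ differing by $O^*(n^{-1/2})Z$. By induction on the number $k$ of deleted rows,
\[Z_B=(1+O^*(n^{-1/2}))\,m^{-k}Z.\]
In particular all large boards are heavy.

Now $Z[P]=Z_{\Gamma-P}\,\E_{\Gamma-P}I'$, where $I'=z^{X(S\cup P)-X(S)-X(P)}$. We have $I'=\prod_{p\in P}f(p)$ unless $S$ contains a completion of two cells of $P$, which has probability $O(1/n)$. So \eqref{eq:poisson} gives \eqref{eq:pin}.

By \eqref{eq:deriv}, it follows that $\frac d{dz}\log Z=n/2+O^*(n^{1/2})$ wherever \eqref{eq:hyp} holds. Let $[z_0,1]$ be the largest interval ending at $1$ on which it holds. On this interval $\log Z=-\zeta n/2+O^*(n^{1/2})$, so \eqref{eq:hyp} is strict at $z_0$. Since $Z$ is continuous, $z_0=0$.
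\end{proof}

\section{A Third-Order Estimate}\label{sec:third}

Proposition \ref{prop:key} requires more precision than \eqref{eq:pin}. The next lemma provides it: each of three centred factors gains $n^{-1/2}$.

\begin{lemma}\label{lem:third}
Let $B$ be a large board. For $i=1,2,3$, let $A_i^0,A_i^1$ be two-element sets of cells off $B$, the six sets being disjoint. Put $\xi_i=\prod_{c\in A_i^0}f(c)-\prod_{c\in A_i^1}f(c)$. Then
\[\E_B[\xi_1\xi_2\xi_3]=O^*(n^{-3/2}).\]
\end{lemma}

\begin{proof}
Let $Q_\emptyset$ be the set of twelve cells. Give the cells of $A_i^0$ the sign $+1$ and those of $A_i^1$ the sign $-1$. For $t\in[0,1]^3$ put
\[\Phi_\emptyset=\prod_{i=1}^3\ \prod_{c\in A_i^0}(1-t_i\zeta)^{h(c)}\prod_{c\in A_i^1}(1-(1-t_i)\zeta)^{h(c)}.\]
Given $c_i\in A_i^0\cup A_i^1$ and $J\subseteq\{1,2,3\}$, obtain $\Phi_J$ by lowering the exponent at $c_j$ by one for each $j\in J$. We set $\Phi_J=0$ if some such $h(c_j)$ is zero. Differentiating once in each $t_i$ shows that
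\[\xi_1\xi_2\xi_3=-\zeta^3\int_{[0,1]^3}\ \sum_{c_1,c_2,c_3}\prod_i\operatorname{sgn}(c_i)\sum_{e_i\in\LL(c_i)}\one[e_1\cup e_2\cup e_3\subseteq S]\,\Phi_{123}\,dt.\]
Fix $t$. We split the inner sum according to how the pairs $e_i$ overlap.

We will repeatedly use the following consequence of Lemma \ref{lem:clean} and Proposition \ref{prop:W}. If $\theta_k$ is the weight of a probe at $c_k$ run alone on $S$, then outside a negligible event
\begin{equation}\label{eq:small}
\sum_{c_k}\operatorname{sgn}(c_k)\,\E\theta_k=O^*(n^{-1/2}).
\end{equation}

\emph{Case 1: the pairs are disjoint.} Take independent probes at $c_1,c_2,c_3$. For $J\subseteq\{1,2,3\}$, insert the pairs of the probes in $J$ in order. Let $\Theta_J$ be the weight of this insertion times the value of $\Phi_J$ on the resulting configuration. By Lemma \ref{lem:insert}(3), the terms in this case have expected sum $(\frac32)^3\,\E_B\E\,\Theta_{123}$, up to a negligible error.

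Fix a typical $S$. Let $Q_J$ consist of $Q_\emptyset$ and all cells looked up, added or evaluated when any subfamily of the probes in $J$ is run. Then $|Q_J|=O^*(1)$. Suppose that $k\notin J$ and that probe $k$ is $Q_J$-clean. By (i), it does not affect which cells the other probes find, nor do they affect it. By (ii), all factors $I$ are unchanged, and on $Q_\emptyset$ its only effect is to raise $h(c_k)$ by one. Hence
\begin{equation}\label{eq:factor}
\Theta_{J'\cup\{k\}}=\theta_k\,\Theta_{J'}\qquad\text{for all }J'\subseteq J.
\end{equation}

By inclusion--exclusion,
\[\Theta_{123}=\sum_J\Delta_J\prod_{k\notin J}\theta_k,\qquad\text{where}\quad\Delta_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\Theta_{J'}\prod_{k\in J\setminus J'}\theta_k.\]
Here $\Delta_J=O^*(1)$ depends only on the probes in $J$. By \eqref{eq:factor}, it vanishes if some $k\in J$ is $Q_{J\setminus\{k\}}$-clean. Lemma \ref{lem:clean} therefore gives $\E|\Delta_J|=O^*(1/n)$ for $J\ne\emptyset$.

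We claim that $\E|\Delta_{123}|=O^*(n^{-2})$. Suppose that $\Delta_{123}\ne0$, so that no probe is clean with respect to the other two. If some probe $j$ is not $Q_{\{i\}}$-clean, where $i\ne j$, reveal the probes in the order $i,j,k$. We see two successive failures of cleanliness, which has probability $O^*(n^{-2})$.

Otherwise the probes are pairwise clean, so $Q_{\{1,2\}}=Q_\emptyset\cup\D_1\cup\D_2$. Probe $3$ can then fail only through a progression with one cell in each of $\D_1,\D_2,\D_3$. Its cell in $\D_3$ is not in $S$, since probe $2$ is $Q_{\{1\}}$-clean. So a new cell of probe $3$ is one of the $O^*(1)$ completions of cells of $\D_1$ and $\D_2$. This also has probability $O^*(n^{-2})$, and the claim follows.

Now sum over the $c_i$ with their signs. Each $k\notin J$ supplies a factor \eqref{eq:small}. So the sets $J$ of size $0,1,2,3$ contribute $O^*(n^{-3/2})$, $O^*(n^{-2})$, $O^*(n^{-3/2})$ and $O^*(n^{-2})$ respectively.

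\emph{Case 2: two pairs share exactly one cell, and the third is disjoint from both.} Say $P=e_1\cup e_2$ has three cells. There are $O(n^2)$ choices for $(e_1,e_2)$. Fix one, insert $P$, and then run a probe at $c_3$. By Lemma \ref{lem:insert}(3), the sum over $e_3$ is $\frac32n^{-3}$ times the expected product of the total weight and the final value of $\Phi_{123}$.

With probability $1-O^*(1/n)$, the probe is clean with respect to $Q_\emptyset$ and all cells used in inserting $P$. As in \eqref{eq:factor}, the product then equals $\theta_3\,\psi_P\,\Phi_{12}(S^P)$. By \eqref{eq:small}, the signed sum over $c_3$ is $O^*(n^{-7/2})$. The total is $O^*(n^{-3/2})$.

\emph{Case 3: all remaining triples.} We bound these using Lemma \ref{lem:insert}(1). If $e_i=e_j$ with $i\ne j$, then $c_i$ and $c_j$ are two different completions of the same pair. By (P2) there are $O(1)$ such pairs, and they contribute $O(n^{-2})$.

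Otherwise the three pairs are distinct and form a connected graph, and there are $O(n^2)$ such triples. Those covering at least four cells contribute $O(n^{-2})$.

The rest are triangles. Following the three edges of a triangle from a vertex $a$ gives an equation $(1-\kappa_1\kappa_2\kappa_3)a=a_0$, where $\kappa_i\in K$ and $a_0$ depends only on the $c_i$ and $\kappa_i$. The product $\kappa_1\kappa_2\kappa_3$ lies in $\{-1,2,\frac12,8,\frac18,-4,-\frac14\}$. So (P2) applies, there are $O(1)$ triangles, and they contribute $O(n^{-3})$.
\end{proof}

\section{The Constant}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The first two assertions follow from Proposition \ref{prop:pin}. For the third, we compare a progression with seven perturbations of it.

Let $T=\{(x_i,y_i):i=1,2,3\}$ be a uniformly random progression, with middle term $(x_2,y_2)$ and its ends in random order. Choose three further distinct rows $u_i$ and three further distinct columns $v_i$ uniformly. Put
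\[A_i^0=\{(x_i,y_i),(u_i,v_i)\},\qquad A_i^1=\{(x_i,v_i),(u_i,y_i)\}.\]
For $\omega\in\{0,1\}^3$, let $P^\omega=\bigcup_iA_i^{\omega_i}$, and let $T^\omega$ be the part of $P^\omega$ in the rows $x_i$. All eight matchings $P^\omega$ leave the same board $B$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:cube}
\sum_\omega(-1)^{|\omega|}\,\E Z[P^\omega]=O^*(n^{-3/2})Z.
\end{equation}
Let $j_\omega(r)$ count the progressions formed by $r$ and two cells of $P^\omega$. Let $U$ be the set of the $O(1)$ cells of $B$ that are completions of two of the twelve cells. Then
\[Z[P^\omega]=Z_B\,\E_B\Bigl[\prod_{p\in P^\omega}f(p)\prod_{r\in S\cap U}z^{j_\omega(r)}\Bigr].\]
Since $\PP_B(|S\cap U|\ge2)=O(n^{-2})$, we may replace the last product by $1+\sum_{r\in U}\one_{r\in S}(z^{j_\omega(r)}-1)$. The alternating sum of the leading terms is $Z_B\E_B[\xi_1\xi_2\xi_3]$, which Lemma \ref{lem:third} bounds.

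For $r\in U$, adding $r$ to a configuration of $B-r$ changes $f$ on $P^\omega$ only with probability $O(1/n)$. So by \eqref{eq:poisson} on $B-r$,
\begin{equation}\label{eq:r}
\E_B\Bigl[\one_{r\in S}\prod_{p\in P^\omega}f(p)\Bigr]=\frac{Z_{B-r}}{n_BZ_B}\bigl(m^7+O^*(n^{-1/2})\bigr)=O(1/n).
\end{equation}
The main term does not depend on $\omega$. It therefore cancels from the alternating sum whenever $j_\omega(r)$ is independent of one coordinate of $\omega$.

This holds for all $r\in U$ unless completions from two different pairs of the six rows lie in the same row. That event has probability $O(1/n)$. Indeed, write $x_i=x_2+(i-2)d$. The completions of pairs of rows $x_i$ are $x_2+\lambda d$, with $\lambda$ running over the disjoint sets
\[\{-2,1,-\tfrac12\},\qquad\{2,-1,\tfrac12\},\qquad\{-3,3,0\},\]
and (P2) applies to all differences. A coincidence involving a row $u_i$ is likewise an equation with a coefficient of some $u_j$, or of $d$, that is covered by (P2). The exceptional event thus contributes $O(n^{-2})Z$, by \eqref{eq:r}. This proves \eqref{eq:cube}.

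\emph{Step 2.} We evaluate the terms of \eqref{eq:cube}. Condition a uniform permutation on containing $T^\omega$. The other three columns of $P^\omega$ are then matched to uniformly random distinct rows. So, averaging over $u_1,u_2,u_3$ only,
\[Z[T^\omega]=\E_u\bigl[z^{X(P^\omega)-X(T^\omega)}Z[P^\omega]\bigr].\]

A progression in $P^\omega$ other than one on $T^\omega$ requires an equation involving some $u_i$, which has probability $O(1/n)$. It also requires an equation on its columns. This has probability $O(1/n)$ too, unless the columns are $y_1,y_2,y_3$ with $y_2$ in the middle. The cell of $P^\omega$ in column $y_i$ lies in row $x_i$ if $\omega_i=0$, and in row $u_i$ if $\omega_i=1$. For $|\omega|=1$ these three rows are never in progression in this order, because $u_i\ne x_i$. For $|\omega|\ge2$ they are with probability $1/n+O(n^{-2})$. Using \eqref{eq:pin}, we conclude that
\begin{equation}\label{eq:PT}
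\E Z[P^\omega]=\E Z[T^\omega]+\Bigl(\frac\zeta n\,\one_{|\omega|\ge2}+O^*(n^{-3/2})\Bigr)Z.
\end{equation}

Next, let $T'$ have rows $x_1,x_2,x_3$ and three uniformly random distinct columns. Then $\E[z^{X(T')}Z[T']]=Z$ exactly. Also $X(T')=1$ with probability $1/n+O(n^{-2})$, and $X(T')>1$ with probability $O(n^{-2})$. So by \eqref{eq:pin},
\[\E Z[T']=(1+\zeta/n+O^*(n^{-3/2}))Z.\]
For $\omega\ne0$, the law of $T^\omega$ is within $O(1/n)$ of the law of $T'$ in total variation. Since $Z[\cdot]-Z=O^*(n^{-1/2})Z$ uniformly, the same formula holds for $\E Z[T^\omega]$.

Substitute these values and \eqref{eq:PT} into \eqref{eq:cube}. There are three terms with $|\omega|=1$, three with $|\omega|=2$ and one with $|\omega|=3$. We obtain
\[\frac{\E Z[T]}Z=3\Bigl(1+\frac\zeta n\Bigr)-3\Bigl(1+\frac{2\zeta}n\Bigr)+\Bigl(1+\frac{2\zeta}n\Bigr)+O^*(n^{-3/2})=1-\frac\zeta n+O^*(n^{-3/2}).\qedhere\]
\end{proof}

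This completes the proof of Theorem \ref{thm:main}. A cyclic group satisfies its hypothesis with $\Lambda=105$, so Theorem \ref{thm:count} follows.

\section{Application to Extensions and Lower Tails}

Let $G$ be as in Theorem \ref{thm:main}. A random AP-destroying permutation looks locally like a uniform one, apart from the obvious obstruction.

\begin{cor}
Fix $k$. Let $\sigma$ be an injection from a $k$-element subset of $G$ into $G$ that preserves no arithmetic progression. Then the proportion of AP-destroying permutations that extend $\sigma$ is $(1+O(n^{-1/2+o(1)}))n^{-k}$. In particular, $\sigma$ has an AP-destroying extension when $n$ is large.
\end{cor}

\begin{proof}
Let $P$ be the graph of $\sigma$ and take $z=0$. The proportion is $Z[P]/(Z\,n(n-1)\cdots(n-k+1))$, and \eqref{eq:pin} applies.
\end{proof}

The Poisson heuristic also gives the correct rate throughout the lower tail.

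\begin{cor}
For fixed $0<a\le1$, a uniformly random permutation of $G$ satisfies
\[\log\PP(X\le an/2)=-\frac n2(a\log a-a+1)+o(n).\]
\end{cor}

\begin{proof}
The upper bound is Markov's inequality applied to $a^X$. For the lower bound, fix $0<z<a$. Theorem \ref{thm:main} at points near $z$, together with Markov's inequality, shows that $X=(z+o(1))n/2$ with probability $1-o(1)$ under $\PP_\Gamma$. Hence $\PP(X\le an/2)\ge Z\,z^{-zn/2}e^{-o(n)}$. Now let $z$ increase to $a$.
\end{proof}

\section{Conclusion}

We have found the asymptotic number of AP-destroying permutations of every cyclic group of odd order, and of many other abelian groups of odd order. The proof gives no useful threshold for $n$, so it does not replace Theorem \ref{thm:SS} for small groups.

Two cases are not covered. When $n$ is even, the two ends of a progression are congruent modulo $2G$, so the pairwise independence in (P3) fails. In $(\Z/p\Z)^k$ with $p\in\{3,5,7\}$, fact (P2) fails, and configurations such as the triangles in Lemma \ref{lem:third} can no longer be discarded.

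\begin{prob}
What is the asymptotic number of AP-destroying permutations of $\Z/n\Z$ for even $n$, and of $(\Z/p\Z)^k$ for $p\in\{3,5,7\}$?
\end{prob}

\end{document}
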